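\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\cRp}{continuous Rokhlin property}

\title[Circle actions with the continuous Rokhlin property]{A short proof of the classification of circle actions with the continuous Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

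\begin{abstract}
We give a short proof of Gardella's classification of circle actions with the \cRp\ on unital Kirchberg algebras, including the range of the invariant. Two such actions with isomorphic fixed point algebras are dual to homotopic automorphisms. The homotopy tells us which isomorphisms of the underlying algebras to consider, and repeated averaging turns any of them into a conjugacy. Neither Nakamura's theorem nor any computation in equivariant $KK$-theory is needed. The averaging is done by an integral formula, which also proves the characterization of the \cRp\ by asymptotic retracts.
\end{abstract}

\maketitle

\section*{Introduction}

Rokhlin-type conditions have been central to the classification of group actions since Connes' work on automorphisms of factors. For finite groups acting on $C^*$-algebras, Izumi \cite{Izu} showed that the Rokhlin property reduces conjugacy to approximate unitary equivalence. Gardella \cite{G1} studied a version for compact groups in which sequences are replaced by paths, and proved a Kirchberg--Phillips theorem for circle actions with this property.

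The purpose of this paper is to simplify the proof of that theorem, which is Theorem~D below. We also reprove the three results that lead up to it in \cite{G1}, and we keep the lettering used there. The first provides the averaging maps.

\begin{thmintro}(See Theorem~\ref{thm:retract}.)
An action of a compact group $G$ on a unital $C^*$-algebra $A$ has the \cRp\ if and only if there is a unital, completely positive, asymptotically equivariant asymptotic morphism $\Upsilon\colon C(G)\otimes A\rightrightarrows A$ with $\Upsilon_t(1\otimes a)\to a$ for all $a\in A$.
\end{thmintro}

The next two are by-products, and are not needed for the classification.

\begin{thmintro}(See Corollary~\ref{cor:UCT}.)
If $\alpha\colon G\to\Aut(A)$ has the \cRp, then the UCT passes from $A$ to $A^\alpha$ and to $A\rtimes_\alpha G$.
\end{thmintro}

\begin{thmintro}(See Corollary~\ref{cor:KKT}.)
If $\alpha\colon\T\to\Aut(A)$ has the \cRp, then $A$ is unitally $KK^\T$-equivalent to $C(\T)\otimes A^\alpha$.
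\end{thmintro}

Following \cite{G1}, call $A$ \emph{nuclearly $KK$-symmetric} if it is unitally $KK$-equivalent to $C(\T,F)$ for some unital nuclear $F$.

\begin{thmintro}(Proved in Section~3.)
Let $A$ and $B$ be unital Kirchberg algebras.
\begin{enumerate}
\item For circle actions $\alpha$ on $A$ and $\beta$ on $B$ with the \cRp, the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ and $\beta$ are conjugate;
\item[(b)] $\alpha$ and $\beta$ are unitally $KK^\T$-equivalent;
\item[(c)] $A^\alpha\cong B^\beta$.
\end{enumerate}
If $A$ and $B$ satisfy the UCT, they are also equivalent to
\begin{enumerate}
\item[(d)] $(K_*^\T(A),[1_A])\cong(K_*^\T(B),[1_B])$.
\end{enumerate}
\item A unital Kirchberg algebra $F$ is the fixed point algebra of such an action on $A$ if and only if $A\sim_{KK}C(\T,F)$ unitally. Moreover, $A$ carries such an action if and only if it is nuclearly $KK$-symmetric. Under the UCT, this means that $K_0(A)\cong K_1(A)$.
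\item Suppose that $A$ satisfies the UCT and $K_0(A)\cong K_1(A)$. Let $H_0,H_1$ be $R(\T)$-modules and let $h_0\in H_0$. Then $(H_0,h_0,H_1)$ is the equivariant $K$-theory of such an action on $A$ if and only if both module structures are trivial and some isomorphism $H_0\oplus H_1\to K_0(A)$ sends $(h_0,0)$ to $[1_A]$. The action is then unique up to conjugacy.
\end{enumerate}
\end{thmintro}

The heart of the matter is that (c) implies (a). The proof in \cite{G1} rests on Nakamura's classification of aperiodic automorphisms \cite{Nak}, applied through a duality theorem and results from \cite{G2}. The $KK^\T$-class is computed there by Baaj--Skandalis duality. Arano and Kubota \cite{AK} gave another proof, valid for all Hodgkin Lie groups. They compute the $KK^G$-class using the asymptotic picture of $KK^G$ and the Baum--Connes theorem for the dual quantum group, and then apply an intertwining argument modelled on Izumi's. See also \cite{BSV} for rigidity of Rokhlin actions, and \cite{GS} for a far more general classification theory.

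Our proof has two steps. First, (c) makes $\alpha$ and $\beta$ dual to homotopic automorphisms. The crossed product of the homotopy maps equivariantly onto $A$ and onto $B$, and both maps are ordinary $KK$-equivalences (Proposition~\ref{prop:linked}). Second, the existence of two such maps already forces conjugacy (Theorem~\ref{thm:conj}). No equivariant $KK$-class is constructed, and outerness of the automorphisms plays no role. The only substantial results used in these steps are the Pimsner--Voiculescu sequence and the non-equivariant theorems of Kirchberg and Phillips.

Several ingredients have precedents. The averaging of unitaries is Izumi's, and its combination with the Kirchberg--Phillips theorems appears in \cite{AK}. We replace the inductive choice of finite sets in the Evans--Kishimoto intertwining \cite{EK} by a Cauchy estimate in one fixed metric. Crossed products of homotopies are a classical tool in $K$-theory (Section~10.5 in \cite{Bla}), and a remark in \cite{AK} uses paths of dual actions to compute $KK^G$-classes. Our integral formula is an equivariant form of the partition of unity sums in \cite{G1,AK}. It avoids the theorem of Arveson on liftable maps that is used in \cite{G1}.

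\medskip
\textbf{Notation and terminology.}
As in the body of \cite{G1}, compact groups are second countable and the algebras they act on are separable. Haar measure is normalized, $\Lt$ is left translation on $C(G)$, and ucp means unital and completely positive. We give $C(G,A)=C(G)\otimes A$ the action $\Lt\otimes\alpha$, and $c\colon A\to C(G,A)$ is the inclusion as constant functions. We write $x_t\sim y_t$ if $\|x_t-y_t\|\to0$ as $t\to\infty$. A $KK$- or $KK^G$-equivalence is \emph{unital} if it preserves the class of the unit.

A set is \emph{total} if its span is dense. Every action leaves some total compact subset of the unit ball invariant: take the orbit of a total null sequence, together with $0$. For uniformly bounded linear maps, convergence on a total set implies uniform convergence on every compact set.

\section{Averaging, asymptotic retracts and the UCT}

In this section $G$ is an arbitrary compact group. We recall the main definition from \cite{G1} and construct the averaging maps.

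\begin{df}
A \emph{ucp asymptotic morphism} $\Phi\colon C\rightrightarrows A$ is a point-norm continuous path $(\Phi_t)_{t\geq0}$ of ucp maps with $\Phi_t(xy)\sim\Phi_t(x)\Phi_t(y)$ for all $x,y\in C$. Given actions $\gamma$ on $C$ and $\alpha$ on $A$, it is \emph{asymptotically equivariant} if $\Phi_t(\gamma_g(x))\sim\alpha_g(\Phi_t(x))$ uniformly in $g$, for all $x\in C$.

An action $\alpha$ on a unital algebra $A$ has the \emph{\cRp} if there is an asymptotically equivariant ucp asymptotic morphism $\Phi\colon C(G)\rightrightarrows A$ with $\Phi_t(f)a\sim a\Phi_t(f)$ for all $f\in C(G)$ and $a\in A$.
\end{df}

\begin{thm}\label{thm:retract}
For an action $\alpha\colon G\to\Aut(A)$ on a unital $C^*$-algebra, the following are equivalent:
\begin{enumerate}
\item $\alpha$ has the \cRp;
\item there is an asymptotically equivariant ucp asymptotic morphism $\Upsilon\colon C(G,A)\rightrightarrows A$ with $\Upsilon_t(c(a))\sim a$ for all $a\in A$.
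\end{enumerate}
In this case every $\Upsilon_t$ can be chosen exactly equivariant, and there is a ucp asymptotic morphism $\Psi\colon A\rightrightarrows A^\alpha$ with $\Psi_t(a)\sim a$ for all $a\in A^\alpha$.\footnote{In \cite{G1}, $\Psi$ is also called equivariant. That word has to be dropped: for $\Lt$ on $C(\T)$, it would force the image of the generating unitary to tend to $0$.}
\end{thm}

\begin{proof}
Given (2), put $\Phi_t(f)=\Upsilon_t(f\otimes1)$. Then $\Phi_t(f)a\sim\Upsilon_t(f\otimes a)\sim a\Phi_t(f)$, and (1) follows.

Assume (1). Replacing $\Phi_t$ by $\int_G\alpha_g\circ\Phi_t\circ\Lt_g^{-1}\,dg$, which is asymptotically equal to it, we make every $\Phi_t$ equivariant. It suffices to find a continuous path of equivariant ucp maps with
\begin{equation}\label{eq:goal}
\Upsilon_t(f\otimes a)\sim\Phi_t(f)a\qquad(f\in C(G),\ a\in A).
\end{equation}
Indeed, \eqref{eq:goal} gives $\Upsilon_t(c(a))\sim a$, and it gives asymptotic multiplicativity on elementary tensors, hence everywhere.

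For a positive $k\in C(G)$ with integral $1$, put $x_t=\Phi_t(k)^{1/2}$ and
\[
\Upsilon^k_t(\xi)=\int_G\alpha_g(x_t)\,\xi(g)\,\alpha_g(x_t)\,dg\qquad(\xi\in C(G,A)).
\]
This is a continuous path of equivariant completely positive maps. The path $x_t$ is bounded and asymptotically central, so it asymptotically commutes with $\alpha_g^{-1}(a)$, uniformly in $g$. Hence
\[
\Upsilon_t^k(f\otimes a)\sim\Big(\int_G f(g)\,\Phi_t(\Lt_g(k))\,dg\Big)a=\Phi_t(f*k)a.
\]
For $a=1$ this is an equality, and $1*k=1$, so $\Upsilon^k_t$ is unital.

Fix total compact subsets $S$ and $K$ of the unit balls of $C(G)$ and $A$. Choose $k_n$ supported so close to the identity that $\|f*k_n-f\|<1/n$ for $f\in S$. Then choose $0<t_1<t_2<\cdots\to\infty$ with
\[
\|\Upsilon^{k_n}_t(f\otimes a)-\Phi_t(f)a\|<1/n\qquad(t\geq t_n,\ f\in S,\ a\in K).
\]
Let $\Upsilon_t=\Upsilon_t^{k_1}$ for $t\leq t_2$. For $t=(1-r)t_{n+1}+rt_{n+2}$ with $r\in[0,1]$, let $\Upsilon_t=(1-r)\Upsilon_t^{k_n}+r\Upsilon_t^{k_{n+1}}$. Then \eqref{eq:goal} holds on $S\times K$, hence everywhere.

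Finally, $j(a)(g)=\alpha_g(a)$ defines an isomorphism of $A$ onto $C(G,A)^G$ which agrees with $c$ on $A^\alpha$. Take $\Psi_t=\Upsilon_t\circ j$.
\end{proof}

From now on every $\Upsilon_t$ is equivariant. We use the standard exact sequences of $KK$ and $KK^G$, for which see Section~19 in \cite{Bla} and Section~2 in \cite{MN}. We also use that the UCT passes to retracts in $KK$-theory (23.10.8 in \cite{Bla}). The next argument is the $KK$-version of one given by Szab\'o \cite{Sza} in $E$-theory.

\begin{cor}\label{cor:UCT}
Let $\alpha\colon G\to\Aut(A)$ have the \cRp. Then $[c]\times\upsilon=1$ for some $\upsilon\in KK^G(C(G,A),A)$. If $A$ satisfies the UCT, then $A^\alpha$ and $A\rtimes_\alpha G$ satisfy it too.
\end{cor}

\begin{proof}
Let $Z$ be the $C^*$-algebra of pairs $(\xi,y)\in C(G,A)\oplus C_b([0,\infty),A)$ with $y(t)\sim\Upsilon_t(\xi)$. The projection $q\colon Z\to C(G,A)$ has an equivariant ucp section given by $\Upsilon$. Its kernel $C_0([0,\infty),A)$ is equivariantly contractible. Thus $q$ is a $KK^G$-equivalence and, for the same reason, induces $KK$-equivalences
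\[
Z^G\sim_{KK}C(G,A)^G\cong A,\qquad
Z\rtimes G\sim_{KK}C(G,A)\rtimes G\cong A\otimes\mathcal{K}(L^2(G)).
\]
The equivariant homomorphisms $i(a)=(c(a),a)$ and $e(\xi,y)=y(0)$ satisfy $e\circ i=\id_A$ and $q\circ i=c$. So $\upsilon=[q]^{-1}\times[e]$ works. Also, $A^\alpha$ is a retract of $Z^G$ and $A\rtimes_\alpha G$ is a retract of $Z\rtimes G$, which gives the last claim.
\end{proof}

\section{Homotopies and $KK$-theory for circle actions}

In this section we compare circle actions with isomorphic fixed point algebras. Throughout, $\alpha\colon\T\to\Aut(A)$ and $\beta\colon\T\to\Aut(B)$ are actions with the \cRp\ on unital $C^*$-algebras. That such actions are dual actions was first shown in \cite{G2}.

\begin{lma}\label{lma:predual}
There is a unitary $u\in A$ with $\alpha_\zeta(u)=\zeta u$ for all $\zeta\in\T$, such that $\theta=\Ad(u)|_{A^\alpha}$ is homotopic to the identity in $\Aut(A^\alpha)$. Moreover, $(A,\alpha)$ is conjugate to $A^\alpha\rtimes_\theta\Z$ with the dual action.
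\end{lma}

\begin{proof}
Let $z(\omega)=\overline{\omega}$, so that $\Lt_\zeta(z)=\zeta z$. The elements $\Upsilon_t(z\otimes1)$ are asymptotically unitary, hence invertible for all $t$ beyond some $t_0$. Their unitary parts $u_t$, for $t\geq t_0$, form a continuous, asymptotically central path with $\alpha_\zeta(u_t)=\zeta u_t$. So $\Ad(u_t)|_{A^\alpha}$ is a path of automorphisms converging pointwise to the identity. Take $u=u_{t_0}$.

If $\alpha_\zeta(a)=\zeta^na$ for all $\zeta$, then $a\in A^\alpha u^n$. Such elements are total, so the natural equivariant map $A^\alpha\rtimes_\theta\Z\to A$ is onto. It is injective because it is injective on the fixed point algebra.
\end{proof}

\begin{df}
Two actions of a compact group $G$ on unital algebras $A$ and $B$ are \emph{linked} if there are a unital separable $G$-algebra $D$ and unital equivariant homomorphisms $\pi_A\colon D\to A$ and $\pi_B\colon D\to B$ which are invertible in ordinary $KK$-theory.
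\end{df}

\begin{prop}\label{prop:linked}
If $A^\alpha\cong B^\beta$, then $\alpha$ and $\beta$ are linked. In particular, $\alpha$ is linked to $\Lt\otimes\id$ on $C(\T,A^\alpha)$, so $A\sim_{KK}C(\T,A^\alpha)$ unitally.
\end{prop}

\begin{proof}
Identify both fixed point algebras with $F$. By Lemma~\ref{lma:predual}, there is a continuous path $(\theta_s)_{s\in[0,1]}$ in $\Aut(F)$ such that $\alpha$ is dual to $\theta_0$ and $\beta$ is dual to $\theta_1$. The path is an automorphism of $C([0,1],F)$. Let $D=C([0,1],F)\rtimes\Z$, with the dual action, and let $\pi_A$ and $\pi_B$ be induced by evaluation at $0$ and $1$.

A homomorphism is a $KK$-equivalence if and only if its mapping cone is $KK$-equivalent to $0$. An evaluation map is a homotopy equivalence, so its cone $I$ satisfies $I\sim_{KK}0$. The cone of the induced map on crossed products is $I\rtimes\Z$. The Pimsner--Voiculescu sequence (Theorem~19.6.1 in \cite{Bla}) gives $KK(E,I\rtimes\Z)=0$ for every separable $E$, so $I\rtimes\Z\sim_{KK}0$.
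\end{proof}

We also record the standard relation between $A^\alpha$ and the equivariant invariants.

\begin{lma}\label{lma:julg}
We have $(K_*^\T(A),[1_A])\cong(K_*(A^\alpha),[1])$, with trivial $R(\T)$-module structure. If $\alpha$ and $\beta$ are unitally $KK^\T$-equivalent, then $A^\alpha\sim_{KK}B^\beta$ unitally.
\end{lma}

\begin{proof}
Let $p_n\in C^*(\T)\subseteq A\rtimes_\alpha\T$ be the projection for the character $\zeta\mapsto\zeta^n$. With $u$ as in Lemma~\ref{lma:predual}, we have $up_nu^*=p_{n+1}$. Hence the corner $p_0(A\rtimes_\alpha\T)p_0=A^\alpha p_0\cong A^\alpha$ is full. Julg's isomorphism $K_*^\T(A)\cong K_*(A\rtimes_\alpha\T)$ (Section~11.7 in \cite{Bla}) sends $[1_A]$ to $[p_0]$. A generator of $R(\T)$ acts by the dual automorphism, which sends $bp_0$ to $bp_1=u\theta^{-1}(b)p_0u^*$ for $b\in A^\alpha$. It therefore acts as $K_*(\theta^{-1})=\id$.

Finally, descent (Theorem~3.11 in \cite{Kas}) respects Kasparov products and Julg's isomorphism. It thus turns a unital $KK^\T$-equivalence into a $KK$-equivalence of crossed products preserving $[p_0]$. Now pass to the full corners.
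\end{proof}

The following consequence is not used later. Its proof follows the injectivity argument in Section~2 of \cite{AK}.

\begin{cor}\label{cor:KKT}
If $A^\alpha\cong B^\beta$, then $\alpha$ and $\beta$ are unitally $KK^\T$-equivalent. This applies in particular to $B=C(\T,A^\alpha)$ with the action $\Lt\otimes\id$.
\end{cor}

\begin{proof}
Take $\pi_A,\pi_B$ from Proposition~\ref{prop:linked}, and let $J\sim_{KK}0$ be the cone of either one. The diagonal action on $C(\T,J)$ is conjugate to $\Lt\otimes\id_J$, so $C(\T,J)\sim_{KK^\T}0$. For $E\in\{A,B\}$ and $w\in KK_*^\T(J,E)$, Corollary~\ref{cor:UCT} gives
\[
w=w\times[c]\times\upsilon=[c]\times(1_{C(\T)}\otimes w)\times\upsilon=0.
\]
Hence $\pi_A$ and $\pi_B$ induce bijections on $KK^\T(-,E)$. Choose $x,y$ with $[\pi_A]\times x=[\pi_B]$ and $[\pi_B]\times y=[\pi_A]$. By injectivity, $x$ and $y$ are mutually inverse. They are unital because $\pi_A$ and $\pi_B$ are.
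\end{proof}

\section{Classification on Kirchberg algebras}

In this section we show that linked actions are conjugate, construct model actions, and deduce Theorem~D. We use the following non-equivariant results, in which $A$ and $B$ are unital Kirchberg algebras.
\begin{enumerate}
\item[(K1)] Every unital $KK$-equivalence from $A$ to $B$ is induced by an isomorphism (Corollary~4.2.2 in \cite{Phi}). Under the UCT, every isomorphism $K_*(A)\cong K_*(B)$ is induced by a $KK$-equivalence, and this holds for all separable algebras (Proposition~7.3 in \cite{RS}).
\item[(K2)] For a compact metrizable space $Y$, unital homomorphisms $A\to C(Y,B)$ with the same $KK$-class are approximately unitarily equivalent. (This is Theorem~4.1.1 in \cite{Phi}, as $B\cong B\otimes\OI$. The target is stabilized there, but the unitaries almost commute with the unit of $C(Y,B)$ and can be cut down by it.)
\item[(K3)] $A\otimes\bigotimes_{n\geq1}\OI\cong A$ (Theorem~7.2.6 in \cite{Ror}).
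\item[(K4)] Every unital separable nuclear algebra is unitally $KK$-equivalent to a unital Kirchberg algebra (Proposition~8.4.5 in \cite{Ror}, after passing to a corner). Every triple $(H_0,h_0,H_1)$ with $H_0,H_1$ countable abelian is the $K$-theory of a unital Kirchberg algebra satisfying the UCT (Proposition~4.3.3 in \cite{Ror}).
\end{enumerate}

\begin{thm}\label{thm:conj}
Let $\alpha$ and $\beta$ be actions of a compact group $G$ with the \cRp\ on unital Kirchberg algebras $A$ and $B$. If they are linked, then they are conjugate.
\end{thm}

\begin{proof}
Let $X$ be the set of isomorphisms $\varphi\colon A\to B$ with $[\varphi\circ\pi_A]=[\pi_B]$ in $KK(D,B)$. It is nonempty by (K1) and is closed under composition with inner automorphisms. Exchanging $A$ and $B$ replaces $X$ by $X^{-1}$.

For a bounded linear map $\sigma$ between $G$-algebras, put $\sigma^g=g\circ\sigma\circ g^{-1}$ and $\sigma^\bullet(a)(g)=\sigma^g(a)$. The map $\sigma^\bullet$ is always equivariant, and $\sigma^\bullet=c\circ\sigma$ if $\sigma$ is equivariant.

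\smallskip
\textbf{Claim 1:} \emph{for $\varphi\in X$, the homomorphisms $\varphi^\bullet$ and $c\circ\varphi$ from $A$ to $C(G,B)$ are approximately unitarily equivalent.}

For a homomorphism $\sigma\colon D\to B$, the map $\sigma^\bullet$ is the composition
\[
D\longrightarrow C(G,D)\xrightarrow{\ \id\otimes\sigma\ }C(G,B)\longrightarrow C(G,B),
\]
where the outer homomorphisms apply $g^{-1}$ and $g$, respectively, at the point $g$. So $[\sigma^\bullet]$ depends only on $[\sigma]$. Since $\pi_A$ and $\pi_B$ are equivariant,
\[
[\varphi^\bullet\circ\pi_A]=[(\varphi\circ\pi_A)^\bullet]=[\pi_B^\bullet]=[c\circ\pi_B]=[c\circ\varphi\circ\pi_A].
\]
Cancel $[\pi_A]$ and apply (K2). This proves the claim.

\smallskip
Fix invariant total compact sets $K\subseteq A$ and $L\subseteq B$. For bounded linear maps $A\to B$, put
\[
d(\sigma,\tau)=\max_{a\in K}\|\sigma(a)-\tau(a)\|,\qquad
\Delta(\sigma)=\sup_{g\in G}d(\sigma^g,\sigma).
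\]
Use the same notation, with $L$ in place of $K$, for maps $B\to A$. The defect $\Delta(\sigma)$ vanishes exactly when $\sigma$ is equivariant. Since $d(\sigma^g,\tau^g)=d(\sigma,\tau)$, we have
\begin{equation}\label{eq:lip}
\Delta(\sigma)\leq\Delta(\tau)+2d(\sigma,\tau).
\end{equation}

\textbf{Claim 2:} \emph{for $\varphi\in X$ and $\ep>0$, there is $\psi\in X$ with}
\[
\Delta(\psi)\leq\ep,\qquad d(\psi,\varphi)\leq\Delta(\varphi)+\ep,\qquad
d(\psi^{-1},\varphi^{-1})\leq\Delta(\varphi^{-1})+\ep.
\]

Put $K'=K\cup\varphi^{-1}(L)$. Claim~1 gives a unitary $U\in C(G,B)$ with
\[
\max_{a\in K'}\|Uc(\varphi(a))U^*-\varphi^\bullet(a)\|<\ep/2.
\]
Take $\Upsilon$ from Theorem~\ref{thm:retract} for $\beta$. By polar decomposition, there are unitaries $v_t\sim\Upsilon_t(U)$ in $B$. Then $v_tbv_t^*\sim\Upsilon_t(Uc(b)U^*)$, uniformly for $b$ in compact sets. So for $t$ large enough, $\psi=\Ad(v_t)\circ\varphi\in X$ satisfies
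\[
\|\psi(a)-\Upsilon_t(\varphi^\bullet(a))\|<\ep/2,\qquad
\|\varphi(a)-\Upsilon_t(c(\varphi(a)))\|<\ep/2\qquad(a\in K').
\]
As $\Upsilon_t\circ\varphi^\bullet$ is equivariant, \eqref{eq:lip} gives $\Delta(\psi)\leq\ep$. As $\Upsilon_t$ is contractive,
\[
\|\psi(a)-\varphi(a)\|\leq\sup_{g\in G}\|\varphi^g(a)-\varphi(a)\|+\ep\qquad(a\in K').
\]
For $a\in K$, this is the second estimate. For $a=\varphi^{-1}(b)$ with $b\in L$, apply the isometries $\psi^{-1}$ and $(\varphi^g)^{-1}=(\varphi^{-1})^g$ inside the two norms to get
\[
\|\varphi^{-1}(b)-\psi^{-1}(b)\|\leq\sup_{g\in G}\|\varphi^{-1}(b)-(\varphi^{-1})^g(b)\|+\ep.
\]
This is the third estimate, and the claim is proved.

\smallskip
Start with any $\varphi_0\in X$. Obtain $\varphi_n$ by applying Claim~2 with $\ep=2^{-n}$, to $\varphi_{n-1}$ when $n$ is odd, and to $\varphi_{n-1}^{-1}$ (with $A$ and $B$ exchanged) when $n$ is even. For $n\geq2$, one of $\varphi_n$ and $\varphi_n^{-1}$ has defect at most $2^{-n}$. The other had defect at most $2\cdot2^{-n}$ at the previous stage, so it has moved by at most $3\cdot2^{-n}$. By \eqref{eq:lip}, its defect is now at most $8\cdot2^{-n}$.

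Both defects are therefore summable. By Claim~2, so are $d(\varphi_{n+1},\varphi_n)$ and $d(\varphi_{n+1}^{-1},\varphi_n^{-1})$. Hence $\varphi_n$ and $\varphi_n^{-1}$ converge pointwise to mutually inverse homomorphisms. These have defect $0$, so they are equivariant.
\end{proof}

It remains to identify the possible fixed point algebras. Our model is an infinite tensor product, as in \cite{G1,AK}, but a single projection suffices to define it.

\begin{prop}\label{prop:model}
Up to isomorphism, the fixed point algebras of circle actions with the \cRp\ on unital Kirchberg algebras are exactly the unital Kirchberg algebras.
\end{prop}

\begin{proof}
Let $\alpha$ be such an action on $A$. Then $A^\alpha$ is nuclear, being the range of a conditional expectation. It is not $\C$, since otherwise $A$ would be commutative by Lemma~\ref{lma:predual}. Recall that a unital algebra other than $\C$ is simple and purely infinite if and only if for each $b\neq0$ there are $x,y$ with $xby=1$ (Proposition~4.1.1 in \cite{Ror}). Given $0\neq b\in A^\alpha$, choose such $x,y$ in $A$. With $\Psi$ as in Theorem~\ref{thm:retract}, we get $\Psi_t(x)b\Psi_t(y)\to1$, so this element is eventually invertible in $A^\alpha$. Thus $A^\alpha$ is a Kirchberg algebra.

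Conversely, let $F$ be a unital Kirchberg algebra and put $E=F\otimes\bigotimes_{n\geq1}\OI$, so that $E\cong F$ by (K3). Choose a projection $p\in\OI$ and an element $s\neq0$ with $s=ps(1-p)$. Write $p^{(n)}$ and $s^{(n)}$ for their copies in the $n$-th factor, and put
\[
\theta=\id_F\otimes\bigotimes_{n\geq1}\Ad(e^{ip}),\qquad
v_t=\exp\big(i(p^{(1)}+\cdots+p^{(n)}+(t-n)p^{(n+1)})\big)
\]
for $t\in[n,n+1]$. Then $\theta(v_t)=v_t$, and $\Ad(v_t)\to\theta$ pointwise.

For $m\neq0$, the automorphism $\theta^m$ multiplies the central sequence $(s^{(n)})_n$ by $e^{im}\neq1$, so it is outer. A crossed product of a simple purely infinite algebra by an outer action of $\Z$ is simple and purely infinite (Theorem~3.1 in \cite{Kis} and Lemma~10 in \cite{KK}). Hence $E\rtimes_\theta\Z$ is a unital Kirchberg algebra, and the dual action has fixed point algebra $E$. With $w$ the canonical unitary, $u_t=v_t^*w$ commutes with $w$, asymptotically commutes with $E$, and satisfies $\widehat\theta_\zeta(u_t)=\zeta u_t$. So $\Phi_t(f)=f(u_t^*)$ witnesses the \cRp.
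\end{proof}

\begin{proof}[Proof of Theorem~D]
(1) Clearly (a) implies (b) and (d). The fixed point algebras are Kirchberg algebras by Proposition~\ref{prop:model}, so (b) implies (c) by Lemma~\ref{lma:julg} and (K1). Next, (c) implies (a) by Proposition~\ref{prop:linked} and Theorem~\ref{thm:conj}. If $A$ satisfies the UCT, then so does $A^\alpha$, being a retract of $C(\T,A^\alpha)\sim_{KK}A$. The same holds for $B^\beta$. In that case (d) implies (c), again by Lemma~\ref{lma:julg} and (K1).

(2) If $A^\alpha\cong F$, then $A\sim_{KK}C(\T,F)$ unitally by Proposition~\ref{prop:linked}. Conversely, assume this equivalence. Proposition~\ref{prop:model} gives an action with the \cRp\ on a unital Kirchberg algebra $M$, with fixed point algebra $F$. Then $M\sim_{KK}C(\T,F)\sim_{KK}A$ unitally, so $M\cong A$ by (K1). The statement on nuclear $KK$-symmetry now follows from Proposition~\ref{prop:model} and (K4). The UCT case is treated together with (3).

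(3) For every unital $F$, the $K$-theory of $C(\T,F)$, with its unit class, is
\begin{equation}\label{eq:K}
\big(K_0(F)\oplus K_1(F),\ ([1],0),\ K_0(F)\oplus K_1(F)\big).
\end{equation}
Taking $F=A^\alpha$ and using Proposition~\ref{prop:linked} and Lemma~\ref{lma:julg}, we see that the stated conditions are necessary. So is the condition $K_0(A)\cong K_1(A)$.

Conversely, if the conditions hold, then $H_0$ and $H_1$ are countable. By (K4), there is a unital Kirchberg algebra $F$ with the UCT and with $K$-theory $(H_0,h_0,H_1)$. By \eqref{eq:K} and the UCT, $A\sim_{KK}C(\T,F)$ unitally. Part (2) gives an action on $A$ with fixed point algebra $F$. It has the required invariant by Lemma~\ref{lma:julg}, and it is unique by (1). The choice $(H_0,h_0,H_1)=(K_0(A),[1_A],0)$ proves the remaining assertion of (2).
\end{proof}

\end{document}
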